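\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\kJ}{\mathcal{J}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}

\title{The embedding problem for quantum matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum matroids are posets that generalise matroids, projective spaces and polar spaces. Terwilliger conjectured that a quantum matroid of rank $D\geq4$ with $q+1\geq3$ points on every line can be embedded in the lattice of subspaces of a vector space. This paper gives a counterexample for every prime power $q$ and every $D\geq4$. We then show that the conjecture becomes true if one local configuration is excluded: a line that meets a plane in a point and is coplanar with only one line of that plane. As an application, we characterise the posets of independent spaces of $q$-matroids of rank at least four without reference to a ground space.
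\end{abstract}

\section{Introduction}

There are two ways to carry the independence axioms of a matroid over from sets to subspaces. A $q$-matroid, in the sense of Crapo \cite{Crapo} and of Jurrius and Pellikaan \cite{JP}, comes with a vector space that contains all of its independent spaces. A quantum matroid, in the sense of Terwilliger \cite{Ter}, has no such ambient space. It is a poset, glued together from projective geometries, in which the augmentation axiom holds. The independent spaces of a $q$-matroid form a quantum matroid, and so do the singular subspaces of a finite polar space. \\

In incidence geometry, an ambient vector space can often be recovered once the rank is large enough. This is what happens for projective spaces by the theorem of Veblen and Young \cite{VY}, for polar spaces by the work of Veldkamp \cite{Vel} and Tits \cite{Tits}, and for attenuated spaces by a theorem of Sprague \cite{Spr}. Terwilliger \cite{Ter} classified the quantum matroids of rank at least four that satisfy three regularity conditions. When lines have at least three points, the nontrivial ones are the truncated projective geometries, the attenuated spaces and the classical polar spaces, so each of them is a family of subspaces of a vector space. At the end of his 1996 paper he conjectured that this last conclusion needs only one of the three conditions, namely that all lines have the same number $q+1\geq3$ of points. \\

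In this paper we settle this conjecture. It is false for every prime power $q$ and every rank $D\geq4$, as we show in Section \ref{SecCounter}. In our counterexamples any two points lie on a line, and still there is no rank preserving embedding in any finite semimodular lattice. \\

The rest of the paper is about how much of the conjecture can be saved. In Section \ref{SecTop} we prove that quantum matroids are highly connected as topological spaces. We use this in Section \ref{SecCoord} to show that, under the hypotheses of the conjecture, all elements can be turned into vector spaces over $\FF_q$ in a coherent way. The question is then whether the resulting partial addition extends to a full one. In Section \ref{SecEmb} we prove that it does, provided that every line that meets a plane in a point is coplanar with at least two lines of that plane. No regularity is needed apart from the size of the lines. \\

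We close by returning to $q$-matroids (Section \ref{SecQ}). We show that a quantum matroid as in the conjecture is the poset of independent spaces of a $q$-matroid exactly when its zig-zag numbers, which are assumed to be constant in Terwilliger's classification, are all at least $q$.

\section{Preliminaries}\label{SecPrelim}

All posets in this paper are finite, and all vector spaces are finite dimensional over a finite field. We write $\kL(V)$ for the lattice of subspaces of $V$. In a poset $P$, the interval between $x$ and $y$ is $[x,y]$, and $P_{\geq x}$ and $P_{>x}$ consist of the elements weakly and strictly above $x$. For lattice theory we refer to \cite{Birk}.

\begin{Definition}[\cite{Ter}]
A \textbf{quantum matroid} is a nonempty poset $P$ that satisfies the following axioms.
\begin{itemize}
\item[(Q1)] $P$ is a meet-semilattice. Its least element is denoted by $0$.
\item[(Q2)] $P$ is ranked. Its rank function is denoted by $\rk$, with $\rk 0=0$.
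\item[(Q3)] Every interval $[0,x]$ is a modular atomic lattice.
\item[(Q4)] If $\rk x<\rk y$, there is an atom $a\leq y$ such that $a\not\leq x$ and $x\vee a$ exists.
\end{itemize}
The \textbf{rank} of $P$ is the largest rank of an element. We call $P$ \textbf{$q$-line regular} if every element of rank $2$ lies above exactly $q+1$ atoms.
\end{Definition}

Atoms are also called \textbf{points}, and elements of rank $2$ and $3$ are \textbf{lines} and \textbf{planes}. A \textbf{hyperplane} of $y$ is an element covered by $y$. A \textbf{pencil} in $y$ consists of all hyperplanes of $y$ above a fixed $z\leq y$ with $\rk z=\rk y-2$.

Two elements have a join if and only if they have an upper bound. If $P$ has rank $D$, then by (Q4) all maximal elements have rank $D$, and $P_{\geq x}$ is a quantum matroid of rank $D-\rk x$. If $P$ is $q$-line regular with $q\geq2$, then each $[0,x]$ is a projective geometry of order $q$. If moreover $D\geq4$, the theorems of Veblen--Young and Wedderburn apply to the maximal elements. So in that case $q$ is a prime power and $[0,x]\cong\kL(\FF_q^{\rk x})$ for all $x$.

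\begin{Definition}
A quantum matroid is \textbf{embeddable} if it is isomorphic to a family of subspaces of a vector space, ordered by inclusion, that is closed under taking subspaces.
\end{Definition}

\begin{Conjecture}[Terwilliger \cite{Ter}]\label{Conj}
For $q\geq2$ and $D\geq4$, every $q$-line regular quantum matroid of rank $D$ is embeddable.
\end{Conjecture}

We will need two classes of embeddable quantum matroids.

\begin{Example}\label{ExQ}
A \textbf{$q$-matroid} is a vector space $V$ over $\FF_q$ with an increasing function $r:\kL(V)\to\mathbb{Z}$ such that $0\leq r(A)\leq\dim A$ and
\[ r(A+B)+r(A\cap B)\leq r(A)+r(B) \]
for all subspaces $A,B$. A subspace $A$ is \textbf{independent} if $r(A)=\dim A$. The family of independent spaces is closed under taking subspaces and satisfies (Q4), see \cite{JP}. So it is a quantum matroid.
\end{Example}

\begin{Example}\label{ExPolar}
Let $\omega$ be an alternating bilinear form on $V$, possibly degenerate. A subspace is \textbf{isotropic} if $\omega$ vanishes identically on it. Let $A$ and $B$ be isotropic with $\dim A<\dim B$. Since $A\cap B$ is orthogonal to $B$, we have
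\[ \dim(A^\perp\cap B)\geq\dim B-\dim A+\dim(A\cap B)>\dim(A\cap B). \]
So there is a $b\in B\setminus A$ for which $A+\spn{b}$ is isotropic, and the isotropic subspaces form a quantum matroid.
\end{Example}

For an atom $a$ and an element $y$ of a quantum matroid, let $S(a,y)$ be the set of hyperplanes $h$ of $y$ for which $a\vee h$ exists.

\begin{Lemma}\label{Extend}
If $u<y$ and $a\vee u$ exists, then $u\leq h$ for some $h\in S(a,y)$.
\end{Lemma}
\begin{proof}
If $u$ is not a hyperplane of $y$, then $\rk(a\vee u)<\rk y$. By (Q4) there is an atom $b\leq y$ with $b\not\leq u$ such that $a\vee u\vee b$ exists. Replace $u$ by $u\vee b$ and repeat.
\end{proof}

The next definition counts the number of ways in which (Q4) can be satisfied.

\begin{Definition}
Let $P$ be a $q$-line regular quantum matroid of rank $D$ and let $2\leq k\leq D$. A \textbf{zig-zag pair of level $k$} is a pair $(x,y)$ with $\rk y=k$, $\rk x=k-1$ and $\rk(x\wedge y)=k-2$. Its \textbf{zig-zag number} is
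\[ \zeta(x,y)=|\{h:\ x\wedge y<h<y \text{ and } x\vee h\text{ exists}\}|. \]
We write $\zeta_k$ for the smallest zig-zag number of level $k$, and we put $\zeta_k=q+1$ if there is no pair of that level.
\end{Definition}

By (Q4) we have $1\leq\zeta(x,y)\leq q+1$. In the language of \cite{Ter}, $P$ is $\alpha$-zig-zag regular if all zig-zag numbers of level $D$ are equal to $\alpha+1$. The condition $\zeta_3\geq2$ is the condition on lines and planes from the introduction.

\begin{Lemma}\label{Monotone}
We have $\zeta_2\geq\zeta_3\geq\dots\geq\zeta_D$.
\end{Lemma}
\begin{proof}
Let $(x,y)$ be a zig-zag pair of level $k<D$ and put $z=x\wedge y$. We show that $\zeta(x,y)\geq\zeta_{k+1}$. We may assume that $x\vee y$ does not exist, since otherwise $\zeta(x,y)=q+1$. Let $y'$ cover $y$, so that $x\not\leq y'$. Using (Q4) twice, we find atoms $a,b\leq y'$ such that $x\vee a\vee b$ exists and has rank $k+1$. Then $h=z\vee a\vee b$ is a hyperplane of $y'$ different from $y$.

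Choose $z'\neq h\wedge y$ with $z<z'<h$, and put $x'=x\vee z'$. Then $(x',y')$ is a zig-zag pair of level $k+1$ with $x'\wedge y'=z'$. Because $z'\vee y=y'$ and $z'\wedge y=z$, the map $s\mapsto s\wedge y$ is an isomorphism from $[z',y']$ to $[z,y]$. If $x'\vee s$ exists, then so does $x\vee(s\wedge y)$. Hence $\zeta(x,y)\geq\zeta(x',y')\geq\zeta_{k+1}$.
\end{proof}

\section{A counterexample}\label{SecCounter}

In this section we disprove Conjecture \ref{Conj}. We use two operations that raise the rank of a family $\kI$ of subspaces of $V$ by one. The first gives the subspaces of $V\oplus\FF_q$ whose intersection with $V$ is in $\kI$. The second gives the subspaces of $V$ that contain an element of $\kI$ with codimension at most one. For $q$-matroids these are instances of the direct sum and the union of Ceria and Jurrius \cite{CJ}, both taken with a uniform $q$-matroid of rank one. We apply the two operations to the family of Example \ref{ExPolar} and glue the results along $\kI$. In the first operation we replace the translations of the affine space $V\times\{1\}$ by twisted translations. Geometries formed by the cosets of subgroups of a possibly non-abelian group are studied in general by Pasini \cite{Pas}.

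\subsection{The construction}

Fix a prime power $q$ and an integer $D\geq3$. Let $V=\FF_q^{2D-3}$ and let $\omega$ be an alternating form on $V$ with $1$-dimensional radical $\spn{e}$. Let $\kI$ be the family of isotropic subspaces. Its maximal elements have dimension $D-1$. Let $\kJ$ be the family of subspaces of $V$ that have an isotropic subspace of codimension at most one. Both families are closed under taking subspaces.

For $v\in V$ we define a map $\sigma_v:V\to V$ by
\[ \sigma_v(p)=p+v+\omega(p,v)e. \]
A direct calculation gives
\begin{equation}\label{Compose}
\sigma_u(\sigma_v(p))=\sigma_{u+v}(p)+\omega(v,u)e.
\end{equation}
So the additive group of every $U\in\kI$ acts on $V$ through the maps $\sigma_u$. Furthermore,
\begin{equation}\label{Unique}
\sigma_v(p)=p'\quad\text{if and only if}\quad v=p'-p-\omega(p,p')e.
\end{equation}

For each $p\in V$ we introduce a new symbol $\overline{p}$. Let $\PP(U)$ be the set of $1$-dimensional subspaces of $U$, and for $U\in\kI$ let
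\[ \PP(U,p)=\PP(U)\cup\{\overline{\sigma_u(p)}:u\in U\}. \]
By \eqref{Compose} we have $\PP(U,p)=\PP(U,s)$ whenever $\overline{s}\in\PP(U,p)$.

\begin{Definition}
The poset $P_{q,D}$ consists of the sets $\PP(U)$ with $U\in\kJ$ and the sets $\PP(U,p)$ with $U\in\kI$ and $p\in V$, ordered by inclusion.
\end{Definition}

We identify an atom of $P_{q,D}$ with its only element.

\begin{Theorem}\label{IsQM}
The poset $P_{q,D}$ is a $q$-line regular quantum matroid of rank $D$ in which any two atoms have a join.
\end{Theorem}
\begin{proof}
(Q1) Take two elements, with associated subspaces $U$ and $U'$. If they have a symbol $\overline{s}$ in common, their intersection is $\PP(U\cap U',s)$ by \eqref{Unique}. If not, their intersection is $\PP(U\cap U')$. So $P_{q,D}$ is closed under intersection.

(Q2), (Q3) The interval below $\PP(U)$ is isomorphic to $\kL(U)$. The elements below $\PP(U,p)$ are the sets $\PP(U')$ and $\PP(U',\sigma_u(p))$ with $U'\subseteq U$ and $u\in U$. By \eqref{Unique}, the assignment
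\[ \spn{u}\mapsto\spn{(u,0)},\qquad \overline{\sigma_u(p)}\mapsto\spn{(u,1)} \]
is a bijection from $\PP(U,p)$ to $\PP(U\oplus\FF_q)$. By \eqref{Compose}, it matches the elements below $\PP(U,p)$ with the subspaces of $U\oplus\FF_q$. This shows that (Q2) and (Q3) hold with $\rk\PP(U)=\dim U$ and $\rk\PP(U,p)=\dim U+1$. It also shows that lines have $q+1$ points and that the largest rank is $D$.

(Q4) Let $k=\rk x<\rk y$. Then $y$ contains $\PP(B)$ for some $B\in\kI$ of dimension $k$. It suffices to find an element that contains $x$ and an atom of $y$ outside $x$. There are three cases.
\begin{itemize}
\item Let $x=\PP(A,p)$, so $\dim A=k-1$. By Example \ref{ExPolar} there is a $b\in B\setminus A$ with $A+\spn{b}\in\kI$. Take $\PP(A+\spn{b},p)$.
\item Let $x=\PP(U)$ with $U\in\kI$. Now every atom of $y$ outside $x$ works: for $\spn{b}$ take $\PP(U+\spn{b})$, and for $\overline{p}$ take $\PP(U,p)$.
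\item Let $x=\PP(U)$ with $U\in\kJ\setminus\kI$, and let $A$ be an isotropic hyperplane of $U$. Choose $b\in B\setminus A$ with $A+\spn{b}\in\kI$. Then $b\notin U$, as $U$ is not isotropic. Since $A+\spn{b}$ is a hyperplane of $U+\spn{b}$, we can take $\PP(U+\spn{b})$.
\end{itemize}
Finally, $\kI$ contains all subspaces of dimension $1$ and $\kJ$ contains all subspaces of dimension $2$. Together with \eqref{Unique}, this shows that any two atoms lie on a line.
\end{proof}

\subsection{Non-embeddability}

We prove more than is needed for the conjecture: the target of the embedding does not have to be a subspace lattice, and the image does not have to be closed downwards.

\begin{Theorem}\label{NotEmb}
There is no rank preserving isomorphism from $P_{q,D}$ onto a subposet of a finite semimodular lattice. In particular, Conjecture \ref{Conj} is false for every prime power $q$ and every $D\geq4$.
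\end{Theorem}
\begin{proof}
Suppose that $f$ is such a map. If $a\not\leq x$ is an atom and $x\vee a$ exists, then $f(x)<f(x)\vee f(a)\leq f(x\vee a)$. Comparing ranks gives $f(x\vee a)=f(x)\vee f(a)$. So $f$ preserves all existing joins of atoms.

Choose $u,v\in V$ with $\omega(u,v)=1$. Then $u,v,e$ are linearly independent. By semimodularity,
\[ m=f(\overline{0})\vee f(\overline{u})\vee f(\overline{v}) \]
has rank at most $3$. By \eqref{Unique}, the lines $\overline{0}\vee\overline{u}$, $\overline{0}\vee\overline{v}$ and $\overline{u}\vee\overline{v}$ contain the points $\spn{u}$, $\spn{v}$ and $\spn{v-u-e}$, respectively. So the images of these three points lie below $m$. Their join is the plane $\pi=\PP(\spn{u,v,e})$, which belongs to $P_{q,D}$ because $\spn{u,e}$ is isotropic. Hence $f(\pi)\leq m$, and comparing ranks gives $f(\pi)=m$. But then $\overline{0}\in\pi$, which is not the case.
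\end{proof}

\begin{Example}
The smallest of these counterexamples to the conjecture is $P_{2,4}$. It has $31+32=63$ points, and its lines form a Steiner triple system.
\end{Example}

\begin{Remark}\label{ZetaCounter}
In $P_{q,D}$ we have $\zeta_2=q+1$, because any two atoms have a join. On the other hand $\zeta_3=1$. Indeed, with $u$ and $v$ as above, the line $\PP(\spn{u},0)$ meets the plane $\PP(\spn{v,e},0)$ in the point $\overline{0}$, and the only line of this plane that has a join with it is $\PP(\spn{e},0)$. We will see in Theorem \ref{Main} that such a configuration occurs in every counterexample.
\end{Remark}

\section{The topology of a quantum matroid}\label{SecTop}

To construct embeddings we have to pass from local to global information several times. This section provides the tools for that. Topological statements about a poset refer to the simplicial complex of its chains. As usual, $(-1)$-connected means nonempty, and every complex is $(-2)$-connected. We use the following standard facts, for which we refer to \cite{Bj80,Bj95}.
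\begin{itemize}
\item[(T1)] A poset is homotopy equivalent to its image under a closure operator. A poset with a least element is contractible.
\item[(T2)] The join of an $i$-connected and a $j$-connected complex is $(i+j+2)$-connected.
\item[(T3)] An $m$-connected complex stays $m$-connected if we attach a cone over an $(m-1)$-connected subcomplex.
\item[(T4)] A geometric lattice of rank $k\geq1$, with its least and greatest element removed, is $(k-3)$-connected.
\end{itemize}

Let $P^{(k)}$ be the set of elements of $P$ of rank at least $k$. For polar spaces the next result is the Solomon--Tits theorem \cite{Sol}, and our proof adapts a standard argument for that theorem. For $q$-matroids, the corresponding shellability and homology are treated in \cite{GPR}.

\begin{Theorem}\label{Connected}
If $P$ is a quantum matroid of rank $D$, then $P^{(1)}$ is $(D-2)$-connected.
\end{Theorem}
\begin{proof}
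We use induction on $D$, the case $D=0$ being trivial. Fix an atom $a$ and let $Q$ be the set of all $x\neq0$ for which $a\vee x$ exists. The closure operator $x\mapsto a\vee x$ shows that $Q$ is contractible. The complement of $Q$ in $P^{(1)}$ is closed upwards. We add its elements to $Q$ one at a time, in order of decreasing rank.

Adding an element $x$ of rank $k$ attaches a cone over the join of the complexes $P_{>x}$ and $Q_x=\{u\in Q:u<x\}$. By induction, $P_{>x}$ is $(D-k-2)$-connected. By Lemma \ref{Extend}, $Q_x$ consists of the nonzero elements that lie below some element of $S=S(a,x)$. Apply to $Q_x$ the closure operator
\[ u\mapsto\bigwedge\{h\in S:u\leq h\}. \]
If $\bigwedge S\neq0$, the image has a least element. If $\bigwedge S=0$, the image is the proper part of the lattice of all meets of subsets of $S$ in $[0,x]$. The dual of this lattice is geometric of rank $k$, because $S$ is a spanning set of atoms of the geometric lattice dual to $[0,x]$. In both cases $Q_x$ is $(k-3)$-connected, by (T1) and (T4).

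By (T2), every cone is attached over a $(D-3)$-connected subcomplex. The result now follows from (T3).
\end{proof}

\begin{Corollary}\label{SimplyConnected}
Let $P$ be a quantum matroid of rank $D\geq4$.
\begin{itemize}
\item[(a)] $P_{>x}$ is simply connected if $x$ is an atom, and connected if $x$ is a line.
\item[(b)] $P^{(2)}$ is simply connected.
\item[(c)] $H^2(P^{(1)};A)=0$ for every abelian group $A$.
\end{itemize}
\end{Corollary}
\begin{proof}
For (a), apply Theorem \ref{Connected} to $P_{\geq x}$. The complex $P^{(1)}$ is $2$-connected, which gives (c). It is obtained from $P^{(2)}$ by attaching a cone over $P_{>a}$ for each atom $a$. By (a) and van Kampen's theorem, this changes neither the number of components nor the fundamental group. This gives (b).
\end{proof}

We will use simple connectedness in the following well-known form.

\begin{Lemma}\label{LocalSystem}
Let $Q$ be a simply connected poset. Suppose we have a set $T_x$ for each $x\in Q$ and a bijection $t_{xy}:T_x\to T_y$ for each $x\leq y$, such that $t_{yz}t_{xy}=t_{xz}$ for $x\leq y\leq z$. Then there are a set $T$ and bijections $t_x:T_x\to T$ with $t_yt_{xy}=t_x$ for all $x\leq y$.
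\end{Lemma}
\begin{proof}
Fix $o\in Q$ and put $T=T_o$. Define $t_x$ by composing the given bijections and their inverses along an edge path from $x$ to $o$. Any two such paths are related by backtracking and by moving across triangles $x'<y'<z'$. Neither of these changes the composition.
\end{proof}

\section{Coordinates}\label{SecCoord}

From now on, $P$ is a $q$-line regular quantum matroid of rank $D\geq4$ with $q\geq2$. Each interval $[0,x]$ is a subspace lattice over $\FF_q$. In this section we show that the underlying vector spaces can be chosen to fit together. The resulting structure is a presheaf of the kind that Ronan \cite{Ron} uses to construct universal embeddings.

\begin{Definition}
A \textbf{coordinate system} for $P$ is a family of vector spaces $W_x$ over $\FF_q$, one for each $x\in P$, such that:
\begin{itemize}
\item for $x\leq y$ the space $W_x$ is a subspace of $W_y$, and $x\mapsto W_x$ is an isomorphism from $[0,y]$ to $\kL(W_y)$;
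\item as sets, $W_x\cap W_y=W_{x\wedge y}$ for all $x,y\in P$.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{Coordinates}
The quantum matroid $P$ has a coordinate system.
\end{Theorem}
\begin{proof}
We first deal with field automorphisms and then with scalars.

A \emph{chart} of $x\in P^{(2)}$ is an isomorphism $[0,x]\to\kL(U)$, where $U$ is a vector space over $\FF_q$. Two charts are equivalent if they differ by a linear isomorphism. The group $\Gamma=\mathrm{Aut}(\FF_q)$ acts on the equivalence classes by twisting the scalar multiplication of $U$, and this action commutes with restriction of charts. The action is free: in dimension at least $2$, a semilinear bijection that fixes all subspaces is multiplication by a scalar. If $\rk x\geq3$, it is also transitive, by the fundamental theorem of projective geometry. In that case we let $T_x$ be the set of all classes.

Let $\ell$ be a line. For each $y>\ell$, the restrictions to $\ell$ of the classes in $T_y$ form a $\Gamma$-orbit. Comparable elements $y$ give the same orbit, so by Corollary \ref{SimplyConnected}(a) all $y>\ell$ do. Call this orbit $T_\ell$.

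For $x\leq y$ in $P^{(2)}$, restriction $T_y\to T_x$ is now an equivariant map between free $\Gamma$-orbits, hence a bijection. We apply Lemma \ref{LocalSystem} to the inverses of these maps, which is allowed by Corollary \ref{SimplyConnected}(b). This gives charts $\varphi_x:[0,x]\to\kL(U_x)$ such that $\varphi_x$ is equivalent to the restriction of $\varphi_y$ whenever $x\leq y$. For an atom $a$, let $U_a=\FF_q$ and let $\varphi_a$ be the only isomorphism $[0,a]\to\kL(U_a)$.

For all $x<y$ in $P^{(1)}$ there is now a linear injection $\iota_{xy}:U_x\to U_y$ that maps $\varphi_x(s)$ onto $\varphi_y(s)$ for every $s\leq x$. It is unique up to a scalar. So for $x<y<z$ we have
\[ \iota_{yz}\iota_{xy}=c(x,y,z)\,\iota_{xz} \]
for some $c(x,y,z)\in\FF_q^*$. Calculating $\iota_{zs}\iota_{yz}\iota_{xy}$ in two ways for $x<y<z<s$ gives
\[ c(x,y,z)\,c(x,z,s)=c(y,z,s)\,c(x,y,s). \]
This says that $c$ is a $2$-cocycle on $P^{(1)}$. By Corollary \ref{SimplyConnected}(c), there is a function $b$ with values in $\FF_q^*$ such that $c(x,y,z)=b(x,y)b(y,z)b(x,z)^{-1}$. After dividing each $\iota_{xy}$ by $b(x,y)$, we have $\iota_{yz}\iota_{xy}=\iota_{xz}$. We let $\iota_{xx}$ be the identity.

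Define
\[ W_x=\{0\}\cup\{(a,\lambda):\ a\leq x\text{ an atom},\ \lambda\in\FF_q^*\}. \]
Clearly $W_x\cap W_y=W_{x\wedge y}$. For $x\neq0$, the map given by $0\mapsto0$ and $(a,\lambda)\mapsto\iota_{ax}(\lambda)$ is a bijection $W_x\to U_x$, and we use it to make $W_x$ a vector space. Under these bijections the inclusion $W_x\subseteq W_y$ corresponds to $\iota_{xy}$, so it is linear and its image corresponds to $\varphi_y(x)$. Hence the spaces $W_x$ form a coordinate system.
\end{proof}

We fix a coordinate system and identify $x$ with $W_x$. So the elements of $P$ are vector spaces $X,Y,\dots$, which we call \textbf{members}. Their union is denoted by $W$. A vector $w\in W$ is \textbf{compatible} with a vector or a set of vectors if some member contains both. Linear combinations of vectors that lie in a common member do not depend on the choice of that member, because the intersection of two members is a subspace of both.

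We write $S(w,Y)$ for the set of hyperplanes of $Y$ that are compatible with $w$. For $w\neq0$ this is $S(\spn{w},Y)$, and for $w=0$ it contains all hyperplanes of $Y$.

\section{The embedding theorem}\label{SecEmb}

In this section we assume in addition that $\zeta_3\geq2$, and we prove that $P$ is embeddable. Every member $Y$ acts partially on $W$ by addition. We first complete this to an action of $Y$ on a set $E_Y$. Then we show that $E_Y$ contains $W$ and does not depend on $Y$. All members thus act on one set, and the group that they generate will be the ambient vector space.

\subsection{Compatible hyperplanes}

The assumption $\zeta_3\geq2$ enters only through the next lemma.

\begin{Lemma}\label{Many}
Let $w\in W$ and let $Y$ be a member.
\begin{itemize}
\item[(a)] If $\dim Y\geq2$, then $Y$ is spanned by vectors that are compatible with $w$.
\item[(b)] Let $\dim Y\geq3$ and let $u\in Y$ be nonzero and compatible with $w$. Then $Y$ is spanned by $2$-dimensional subspaces that contain $u$ and are compatible with $w$.
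\item[(c)] If $\dim Y\geq3$, then every $u\in Y$ that is compatible with $w$ lies in at least two elements of $S(w,Y)$.
\item[(d)] If $\dim Y\geq3$, then $S(w,Y)$ is not contained in a pencil.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) It suffices to consider the case that $\dim Y=2$ and $Y$ is not compatible with $w$. Then $(\spn{w},Y)$ is a zig-zag pair of level $2$, and $\zeta_2\geq2$ by Lemma \ref{Monotone}.

(b) Since $Y$ is the union of its $3$-dimensional subspaces through $u$, it suffices to consider the case that $\dim Y=3$ and $Y$ is not compatible with $w$. Then $(\spn{u,w},Y)$ is a zig-zag pair of level $3$ with meet $\spn{u}$, and we use $\zeta_3\geq2$.

(c) By (a), the case $u=0$ follows from the case $u\neq0$. So let $u\neq0$. Lemma \ref{Extend} gives an $H\in S(w,Y)$ that contains $u$. By (b), some $2$-dimensional subspace of $Y$ through $u$ is compatible with $w$ and not contained in $H$. Lemma \ref{Extend} extends it to a second element of $S(w,Y)$.

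(d) Suppose that all elements of $S(w,Y)$ contain a subspace $Z$ of codimension $2$. Choose a $3$-dimensional $X\subseteq Y$ with $X+Z=Y$, so that $C=X\cap Z$ has dimension $1$. A $2$-dimensional subspace of $X$ that is compatible with $w$ lies in some $H\in S(w,Y)$. As $X\not\subseteq H$, it is equal to $H\cap X$, and so it contains $C$. By (a) there is a $u\in X\setminus C$ compatible with $w$. The only $2$-dimensional subspace of $X$ through $u$ that can be compatible with $w$ is then $C+\spn{u}$. This contradicts (b).
\end{proof}

We call three hyperplanes of $Y$ \textbf{independent} if their intersection has codimension $3$. If we take one coset of each of three independent hyperplanes, these cosets have a common point.

\subsection{Completing the addition}

The following definition is the standard globalisation of a partial group action, see \cite{KL}. We do not know yet that the addition on $W$ satisfies the associativity required there, so we have to prove that no vectors of $W$ become identified.

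\begin{Definition}
Let $Y$ be a member. A \textbf{move} on $W\times Y$ replaces a pair $(w,y)$ by $(w-u,y+u)$, where $u\in Y$ is compatible with $w$. The \textbf{class} $[w,y]_Y$ consists of all pairs that can be reached from $(w,y)$ by a sequence of moves. The set of all classes is $E_Y$.
\end{Definition}

The move by $u$ is undone by the move by $-u$, so the classes partition $W\times Y$. For $H\in S(w,Y)$ we call
\[ \{(w-h,y+h):h\in H\} \]
the \textbf{sheet} through $(w,y)$ with \textbf{direction} $H$. It lies in one class. The coset $y+H$ is its \textbf{domain}, and the sheet has exactly one pair over each point of its domain. Calculating in the member spanned by $w$ and $H$, we see that it is also the sheet with direction $H$ through any other of its pairs. We will repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Two sheets that meet have the same pair over every common point of their domains.
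\end{itemize}
Indeed, if both sheets pass through $(w,y)$ and $y+h$ lies in both domains, then both contain $(w-h,y+h)$.

\begin{Proposition}\label{SheetsMeet}
Let $\dim Y\geq3$. Two sheets that lie in the same class and have different directions meet.
\end{Proposition}
\begin{proof}
Fix a sheet $A$ with direction $H$. We first prove the following claim: if $B_1$ and $B_2$ are sheets through the same pair $(w,y)$, with directions $H_1\neq H$ and $H_2\neq H$, and $B_1$ meets $A$, then $B_2$ meets $A$.

Suppose that $H,H_1,H_2$ are independent. Then the three domains have a common point. By $(*)$, the sheets $A$ and $B_1$ have the same pair over this point, and so do $B_1$ and $B_2$. Hence $B_2$ meets $A$. If $H,H_1,H_2$ are not independent, they lie in a pencil. By Lemma \ref{Many}(d) there is an $H_3\in S(w,Y)$ outside this pencil. Let $B_3$ be the sheet through $(w,y)$ with direction $H_3$. Both $H,H_1,H_3$ and $H,H_3,H_2$ are independent. So the previous case shows first that $B_3$ meets $A$, and then that $B_2$ meets $A$. This proves the claim.

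Call a pair \emph{good} if every sheet through it with direction different from $H$ meets $A$. The pairs in $A$ are good. Let $(w,y)$ be good and consider a move by $u$. By Lemma \ref{Many}(c) there is an $H_1\in S(w,Y)$ with $u\in H_1$ and $H_1\neq H$. The sheet through $(w,y)$ with direction $H_1$ meets $A$, and it passes through $(w-u,y+u)$. By the claim, $(w-u,y+u)$ is good. So all pairs in the class of $A$ are good, which is what we had to show.
\end{proof}

\begin{Corollary}\label{Stable}
Let $Y$ be a member.
\begin{itemize}
\item[(a)] If $\dim Y\geq3$, the map $W\to E_Y$ given by $w\mapsto[w,0]_Y$ is injective.
\item[(b)] If $X\subseteq Y$ is a subspace with $\dim X\geq2$, the map $E_X\to E_Y$ given by $[w,y]_X\mapsto[w,y]_Y$ is a bijection.
\end{itemize}
\end{Corollary}
\begin{proof}
(a) Let $[w,0]_Y=[w',0]_Y$. By Lemma \ref{Many}(d) we can choose sheets through $(w,0)$ and $(w',0)$ with different directions. They meet by Proposition \ref{SheetsMeet}, and $0$ lies in both domains. So $w=w'$ by $(*)$.

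(b) The map is well defined, since a move for $X$ is a move for $Y$. By composing such maps, we may assume that $X$ is a hyperplane of $Y$. Then $\dim Y\geq3$.

Let $(w,y)\in W\times Y$ and choose $H\in S(w,Y)$ with $H\neq X$. The coset $y+H$ meets $X$, so one move takes $(w,y)$ into $W\times X$. This proves surjectivity.

Now let $[w,y]_Y=[w',y']_Y$ with $y,y'\in X$. By Lemma \ref{Many}(d) we can choose $H\in S(w,Y)$ with $H\neq X$, and then $H'\in S(w',Y)$ outside the pencil that contains $X$ and $H$. As $X,H,H'$ are independent, there is a point
\[ s\in X\cap(y+H)\cap(y'+H'). \]
By Proposition \ref{SheetsMeet} and $(*)$, the sheets through $(w,y)$ and $(w',y')$ with directions $H$ and $H'$ have the same pair over $s$. This pair is reached from $(w,y)$ by the move by $s-y$, and from $(w',y')$ by the move by $s-y'$. Both vectors lie in $X$, so $[w,y]_X=[w',y']_X$.
\end{proof}

\subsection{The ambient vector space}

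We are now ready to prove our corrected version of Conjecture \ref{Conj}.

\begin{Theorem}\label{Main}
Let $P$ be a $q$-line regular quantum matroid of rank $D\geq4$ with $q\geq2$. If $\zeta_3\geq2$, and in particular if $\zeta_D\geq2$, then $P$ is embeddable. More precisely, $W$ is contained in a vector space $V$ over $\FF_q$ such that every member is a subspace of $V$ and
\[ V=\{w+y:\ w\in W,\ y\in Y\} \]
for every member $Y$ of dimension at least $2$.
\end{Theorem}
\begin{proof}
The poset $P^{(2)}$ is simply connected by Corollary \ref{SimplyConnected}(b). By Lemma \ref{LocalSystem}, we can therefore identify all sets $E_Y$ with $\dim Y\geq2$ with a single finite set $E$, in such a way that the bijections of Corollary \ref{Stable}(b) become the identity. Since $P^{(2)}$ is connected, the element $j(w)=[w,0]_Y$ of $E$ does not depend on $Y$. The map $j:W\to E$ is injective by Corollary \ref{Stable}(a).

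For $u\in W$, choose a member $Y$ of dimension at least $2$ that contains $u$, and define a permutation of $E$ by
\[ \tau_u([w,y]_Y)=[w,y+u]_Y. \]
This is well defined on classes because it commutes with moves. Clearly $\tau_0$ is the identity. For $u\neq0$, comparable choices of $Y$ give the same permutation, and $P_{>\spn{u}}$ is connected by Corollary \ref{SimplyConnected}(a). So $\tau_u$ does not depend on $Y$. It follows that
\begin{equation}\label{Additive}
\tau_u\tau_v=\tau_{u+v}\qquad\text{if $u$ and $v$ are compatible.}
\end{equation}
Moreover, $\tau_u(j(0))=[0,u]_Y=[u,0]_Y=j(u)$. Hence $u\mapsto\tau_u$ is injective.

Let $V$ be the permutation group generated by all $\tau_u$. We show that it is abelian. Let $u,v\in W$. Applying Lemma \ref{Many}(a) to a $2$-dimensional member that contains $v$, we can write $v=v_1+v_2$ inside this member, with $v_1$ and $v_2$ both compatible with $u$. By \eqref{Additive}, $\tau_u$ commutes with $\tau_{v_1}$ and $\tau_{v_2}$, and so with their product $\tau_v$.

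Next we define the scalar multiplication. For $\lambda\in\FF_q^*$, the map $(w,y)\mapsto(\lambda w,\lambda y)$ takes moves to moves. So it induces a permutation $\mu_\lambda$ of $E$, which does not depend on $Y$ because $P^{(2)}$ is connected. We have $\mu_\lambda\tau_u\mu_\lambda^{-1}=\tau_{\lambda u}$. For $g\in V$ put $\lambda\cdot g=\mu_\lambda g\mu_\lambda^{-1}$, and let $0\cdot g$ be the identity permutation. Each scalar acts as an endomorphism of $V$. The identities
\[ 1\cdot g=g,\qquad(\kappa\lambda)\cdot g=\kappa\cdot(\lambda\cdot g),\qquad(\kappa+\lambda)\cdot g=(\kappa\cdot g)(\lambda\cdot g) \]
hold for the generators $g=\tau_u$, the last one by \eqref{Additive}. As $V$ is abelian, both sides of each identity are homomorphisms in $g$, so the identities hold for all $g$.

Thus $V$ is a finite vector space over $\FF_q$, and $u\mapsto\tau_u$ is an injection $W\to V$ that is linear on every member. It maps $P$ isomorphically onto a family of subspaces of $V$ that is closed under taking subspaces.

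For the last statement, fix $Y$. Every element of $E$ has the form $[w,y]_Y=\tau_y\tau_w(j(0))$, so $V$ is transitive on $E$. An abelian transitive permutation group is regular. Hence every element of $V$ has the form $\tau_y\tau_w$.
\end{proof}

\begin{Remark}
The hypotheses of Theorem \ref{Main} are sharp in the following sense. We cannot allow $D=3$, because of non-Desarguesian projective planes. By Theorem \ref{NotEmb} and Remark \ref{ZetaCounter}, there is no prime power $q$ and no $D\geq4$ for which we can replace $\zeta_3\geq2$ by a lower bound on $\zeta_2$.

When $\zeta_3=1$, the numbers $\zeta_k$ do not determine whether $P$ is embeddable. To see this, repeat the construction of $P_{q,D}$ with the ordinary translations $\sigma_v(p)=p+v$. The arguments of Theorem \ref{IsQM} and Remark \ref{ZetaCounter} still apply, so we get a quantum matroid with the same values $\zeta_2=q+1$ and $\zeta_3=\dots=\zeta_D=1$. But this one is isomorphic to a family of subspaces of $V\oplus\FF_q$ that is closed under taking subspaces.
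\end{Remark}

\section{Recognising $q$-matroids}\label{SecQ}

Jurrius and Pellikaan \cite{JP} observed that the augmentation axiom does not suffice to describe the independent spaces of a $q$-matroid, and they added an axiom that refers to all subspaces of the ground space. In this last section we show that in rank at least four both this axiom and the ground space can be replaced by a condition on the poset itself.

\begin{Theorem}\label{QMatroid}
Let $P$ be a $q$-line regular quantum matroid of rank $D\geq4$ with $q\geq2$. Then $P$ is isomorphic to the poset of independent spaces of a $q$-matroid if and only if $\zeta_D\geq q$.
\end{Theorem}
\begin{proof}
Let $P$ consist of the independent spaces of a $q$-matroid with rank function $r$, and let $(X,Y)$ be a zig-zag pair of level $D$. If $\zeta(X,Y)<q$, there are distinct hyperplanes $H_1,H_2$ of $Y$, both containing $X\cap Y$, such that $r(X+H_1)=r(X+H_2)=D-1$. Both sums contain $X$, so submodularity gives
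\[ D=r(Y)\leq r(X+H_1+H_2)\leq 2(D-1)-r(X)=D-1. \]
This is impossible, hence $\zeta_D\geq q$.

Conversely, let $\zeta_D\geq q$. Then $\zeta_3\geq2$ by Lemma \ref{Monotone}, so we can take $V$ as in Theorem \ref{Main}. For a member $X$ we define
\[ \mathrm{cl}(X)=X\cup\{v\in V:\ X+\spn{v}\text{ is not a member}\}. \]
Note that $X\subseteq X'$ implies $\mathrm{cl}(X)\subseteq\mathrm{cl}(X')$.

We claim that $\mathrm{cl}(X)$ is a subspace. It is closed under scalar multiplication. Suppose that $a,b\in\mathrm{cl}(X)$ and $c=a+b\notin\mathrm{cl}(X)$. Extend $X+\spn{c}$ to a member $B$ of dimension $D$. After enlarging $X$, we may assume that $X$ is a hyperplane of $B$ that does not contain $c$. Then $B\cap\mathrm{cl}(X)=X$. If $a\in B$, then also $b\in B$, and we get $c\in X$, which is false. So
\[ F=B+\spn{a}=X+\spn{a,b} \]
has dimension $D+1$. Of the $q+1$ hyperplanes of $F$ that contain $X$, at least two are not members, namely $X+\spn{a}$ and $X+\spn{b}$.

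By Theorem \ref{Main} we can write $a=w+y$ with $w\in W$ and $y\in B$, so that $w\in F\setminus B$. By Lemma \ref{Many}(d) there is an $H\in S(w,B)$ with $H\neq X$. Then $Y=H+\spn{w}$ is a member of dimension $D$ inside $F$, and $X\cap Y=X\cap H$ has dimension $D-2$. So $(X,Y)$ is a zig-zag pair of level $D$. The joins counted by $\zeta(X,Y)\geq q$ are distinct hyperplanes of $F$ that contain $X$, and they are members. This contradiction proves the claim.

For $A\in\kL(V)$, let $r(A)$ be the largest dimension of a member contained in $A$. This function is increasing, satisfies $0\leq r(A)\leq\dim A$, and $r(A)=\dim A$ holds exactly for the members. It remains to prove submodularity.

Let $A_1,A_2\in\kL(V)$ and let $I\subseteq A_1\cap A_2$ be a member of dimension $r(A_1\cap A_2)$. Enlarge $I$ by vectors of $A_1\cup A_2$, one dimension at a time, for as long as this can be done with the span remaining a member. Say we end with the member $K$, having used $s_1$ vectors from $A_1$ and $s_2$ further vectors from $A_2$. Subspaces of $K$ are members, so $r(A_i)\geq\dim I+s_i$ for $i=1,2$. By construction $A_1\cup A_2\subseteq\mathrm{cl}(K)$, and by the claim $A_1+A_2\subseteq\mathrm{cl}(K)$. Axiom (Q4) then shows that $r(A_1+A_2)=\dim K$. We conclude that
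\[ r(A_1+A_2)+r(A_1\cap A_2)=2\dim I+s_1+s_2\leq r(A_1)+r(A_2). \qedhere \]
\end{proof}

\begin{Remark}
Truncated projective geometries have $\zeta_D=q+1$ and attenuated spaces have $\zeta_D=q$, and in both cases all zig-zag numbers of level $D$ are equal. Theorem \ref{QMatroid} says that if the values $q$ and $q+1$ are allowed to occur together, we get all $q$-matroids of rank at least four and nothing else. We do not know a description of the line regular quantum matroids with $\zeta_3=1$. This class contains both the polar spaces and the posets $P_{q,D}$.
\end{Remark}

\end{document}
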